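\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\volume}{\textsf{VOLUME}}

\title{\bfseries Non-Local Probes Do Help\\with Orienting Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A centralised local algorithm may probe any node of its input, whereas an algorithm with only local probes has to walk there. For locally checkable problems, this freedom is known to be useless at small probe complexities. To a deterministic algorithm it looks useless at every complexity, as an adversary can answer each remote probe with an irrelevant node. We show that it saves a polynomial factor on a standard problem. Orienting a forest of maximum degree $\Delta$ with out-degree at most $\Delta/3$ takes $\Theta(n)$ deterministic probes if the probes are local. With non-local probes, $O(n^{3/4+\eps})$ suffice, where $\eps\to0$ as $\Delta\to\infty$, and $\Omega(\sqrt n)$ are necessary. The same method finds a sinkless orientation of a forest with $\tilde O(n^{3/4})$ deterministic probes. To our knowledge, these are the first deterministic algorithms with sublinear probe complexity for either problem.

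\section{Introduction}

A centralised local algorithm \cite{rubinfeld11fast,alon12space} answers a query about one node of a large graph after inspecting a small part of the graph. The answers to all queries have to form one feasible solution. The nodes are named $1,2,\dotsc,n$, and there are two ways to inspect them:
\begin{enumerate}
\item \emph{Local probes:} the algorithm asks for the neighbours of a node that it has already encountered. In this way it explores a connected region around the query. This is the kind of access offered by message passing \cite{linial92} and by the \volume{} model \cite{rosenbaum20}.
\item \emph{Non-local probes:} the algorithm picks any name in $\{1,\dotsc,n\}$ and asks for the neighbours of that node, with no idea of where in the graph it lies.
\end{enumerate}
G\"o\"os, Hirvonen, Levi, Medina and Suomela \cite{goos15} asked whether the second kind of probe is of any use for natural graph problems. We show that it is, even on forests and even without randomness.

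\subsection{Example: Orienting a Forest}

In the \emph{$k$-orientation} problem we have to direct the edges so that every node has at most $k$ outgoing edges. In the \emph{sinkless orientation} problem, every node of degree at least $3$ needs an outgoing edge. On forests of bounded degree, both are locally checkable labelling problems (LCLs) \cite{naor95}, and both are solvable in $O(\log n)$ communication rounds for $k\ge2$ \cite{barenboim10,ghaffari17}.

This does not give sublinear probe complexity, because a ball of logarithmic radius can contain the whole forest. The distributed algorithms work from the leaves inwards, and a deterministic algorithm may need a linear number of probes to find even one leaf.

\subsection{Known: Removing Non-Local Probes}

G\"o\"os et al.\ \cite{goos15} considered a class of problems that contains all LCLs. They proved that a deterministic algorithm with $t(n)\ll\sqrt{\log n}$ probes can be simulated in $t(n^{\log n})$ rounds of the \local{} model. With randomness, they made the probes local for $t(n)$ up to about $n^{1/4}$, at a cost of $t(n^4)$ probes. Both simulations hide the input among a large number of dummy nodes, so that remote probes miss it. Their example in which remote probes do help is a consensus problem, which is not locally checkable.

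\subsection{Seemingly Impossible: Sampling without Randomness}

The obvious use of a remote probe is to take a sample of the graph. A deterministic algorithm cannot do this. Whichever names it tries, an adversary can declare them to be isolated nodes, and continue the component of the query as a regular tree with no leaves in sight. This works against any single query that makes $o(n)$ probes.

It is therefore natural to expect that linear lower bounds for local probes carry over to non-local probes. Brandt, Grunau and Rozho\v{n} \cite{brandt21} proved such a bound in the \volume{} model for colouring trees and asked for this extension. They named non-local probes with identifiers from $[n]$ as the obstacle.

\subsection{Our Contribution: Remote Probes Save a Polynomial Factor}

We show that this obstacle is real. For $k$-orientation with $k<\Delta/2$, local probes give nothing better than $\Theta(n)$. Non-local probes bring the complexity down to $n^{1-\Omega(1)}$ as soon as $k>2\Delta^{2/3}+1$, and the exponent approaches $3/4$ when $k$ is proportional to $\Delta$ and $\Delta$ grows.

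The adversary can defeat each query, but it cannot defeat all of them in the same way. We fix a graph $\Gamma$ on the \emph{identifiers}, of degree $\tilde O(\sqrt n)$, in which any two disjoint sets of about $\sqrt n$ identifiers are joined by an edge. A large ball of the input then has to contain many pairs of nodes that are adjacent in $\Gamma$. Each node belongs to few such pairs. Remote probes allow the nodes on the path between such a pair to find it, including those that are too far from one end to walk there. Counting these paths gives a local proof that the forest cannot keep branching for ever, and we turn this proof into an orientation.

\subsection{Corollary: An Intermediate Complexity on Forests}

Rosenbaum and Suomela \cite{rosenbaum20} asked whether any LCL has deterministic volume complexity between $\omega(\log^* n)$ and $o(n)$. Deterministic volume is commonly used as a stand-in for the probe complexity of deterministic centralised local algorithms. Our results show that the two measures differ polynomially. They also show that the latter has no such gap, even on forests.

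\subsection{Related Work}

The closest work is \cite{goos15,brandt21}, discussed above, and the paper of Mitrovi\'c, Rubinfeld and Singhal \cite{mitrovic25}. They give a \emph{randomised} algorithm that finds a $k$-orientation of a forest with $\Delta n^{1-\log_\Delta k+o(1)}$ probes. They also prove a lower bound of $\Omega(\sqrt n/k)$ for forests of unbounded degree. The randomised probe complexity of sinkless orientation is $\Theta(\log n)$ \cite{brandt21}, and many other randomised complexities of LCLs are known to occur \cite{rosenbaum20,peng26}. On the deterministic side, the problems that take $O(\log^* n)$ rounds can be solved with $O(\log^* n)$ probes \cite{even14,rosenbaum20}. Our two problems are not among them.

We use several known ideas. Graphs like $\Gamma$ come from sorting in rounds \cite{pippenger87,wigderson99}. The idea that fixed guesses can guarantee a hit for someone, though for no one in particular, is familiar from hat guessing games \cite{gadouleau15,alon20hat}. Our graph of views is a version of Linial's neighbourhood graph \cite{linial92}. We apply to it the duality between orientations and dense subgraphs \cite{charikar00}, and we count non-backtracking walks in the spirit of the Moore bound \cite{alon02moore}. The flow in Section~\ref{sec:so} is a finite analogue of the Ponzi schemes of Block and Weinberger \cite{block92}. Our lower bounds use random identifiers on an infinite tree, as in \cite{brandt21}, and the birthday argument of Goldreich and Ron \cite{goldreich02}.

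\subsection{Overview}

Section~\ref{sec:prel} defines the models and constructs $\Gamma$, and Section~\ref{sec:cont} states the results. We prove the main theorem in Section~\ref{sec:main}. Section~\ref{sec:so} gives the algorithm for sinkless orientation, and Section~\ref{sec:lb} contains the lower bounds.

\section{Preliminaries}\label{sec:prel}

Throughout, the input $G$ is a forest on the node set $[n]=\{1,\dotsc,n\}$ with maximum degree at most $\Delta$. We call such a forest \emph{legal}. The parameters $\Delta\ge3$ and $k$ are constants, and $n$ is sufficiently large.

\subsection{Parallel Decision Trees}

We use the model of \cite{goos15}. A \emph{probe} at $z\in[n]$ returns the set $N(z)$ of neighbours of $z$. An algorithm consists of a decision tree $\T_v$ for each $v\in[n]$, which makes probes adaptively and then produces the output of $v$. Its \emph{probe complexity} is the largest number of probes made by any $\T_v$ on any legal input. This is the same as a deterministic stateless centralised local algorithm. Computation between the probes is free.

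The algorithm uses only \emph{local probes} if each probe of $\T_v$ is at $v$ or at a node that appeared in an earlier answer. This is the deterministic \volume{} model with identifiers from $[n]$.

\subsection{Orientation Problems}

The output of $\T_v$ is the set of out-neighbours of $v$. Each edge has to be listed by exactly one of its endpoints. The result is a \emph{$k$-orientation} if all these sets have size at most $k$. It is a \emph{sinkless orientation} if the set is nonempty whenever $v$ has degree at least $3$.

\subsection{An Expander on the Identifiers}

Let
\[
a=\bigl\lceil\sqrt{n\ln n}\,\bigr\rceil .
\]

\begin{lemma}\label{lem:gamma}
There is a graph $\Gamma$ on $[n]$ with maximum degree at most $6a$ such that, for every $b\ge a$, any two disjoint sets of size at least $b$ are joined by more than $b-a$ edges.
\end{lemma}
\begin{proof}
Include each edge independently with probability $3\ln n/a$. The probability that some two disjoint sets of size $a$ have no edge between them is at most $n^{2a}e^{-3a\ln n}=n^{-a}$. The expected degree of a node is at most $3n\ln n/a\le3a$. By the Chernoff bound, the probability that some degree exceeds $6a$ is at most $ne^{-a}$. Fix an outcome in which neither event happens.

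Given two disjoint sets of size at least $b$, take a maximal matching between them. No edge joins their unmatched parts, so one of these parts has fewer than $a$ nodes. Hence the matching has more than $b-a$ edges.
\end{proof}

We fix this graph, which is independent of the input, and write $\Gamma(x)$ for the neighbours of $x$ in it. We also need a weighted form of the lemma.

\begin{lemma}\label{lem:weighted}
Let $m>0$, and let $q,q'\colon[n]\to\mathbb{R}_{\ge0}$ have disjoint supports. Suppose that each has total mass at least $m$ and that all their values are at most $m/(2a)$. Then
\[
\sum_{x\in[n]}\ \sum_{z\in\Gamma(x)}q(x)\,q'(z)\ \ge\ \frac{m^2}{4a}.
\]
\end{lemma}
\begin{proof}
Scaling down, we may assume that both masses are exactly $m$. The vector $(2a/m)q$ has entries in $[0,1]$ that sum to the integer $2a$. It is therefore a convex combination of indicator vectors of subsets of its support, each of size $2a$. The same holds for $q'$. By Lemma~\ref{lem:gamma}, each pair of such subsets is joined by at least $a$ edges. So the sum is at least $(m/2a)^2\cdot a$.
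\end{proof}

\section{Our Contributions}\label{sec:cont}

\paragraph{A sublinear deterministic algorithm for low out-degree orientation.}
This is the main theorem.

\begin{restatable}[Low out-degree orientation]{theorem}{mainthm}\label{thm:main}
Let $\Delta>k\ge5$, and let
\[
\gamma=\frac{\log(\Delta-1)}{\log\bigl((k-1)/2\bigr)} .
\]
Parallel decision trees can find a $k$-orientation of any forest of maximum degree $\Delta$ with
$O\bigl(n^{1/4+\gamma/2}(\log n)^{3/4+\gamma/2}\bigr)$ probes.
\end{restatable}

The exponent of $n$ is less than $1$ whenever $k>2(\Delta-1)^{2/3}+1$. For $k=\lfloor\Delta/3\rfloor$ it is $3/4+O(1/\log\Delta)$.

\paragraph{A sublinear deterministic algorithm for sinkless orientation.}
Here the exponent is $3/4$ for every $\Delta$, and the algorithm is a simple counting rule.

\begin{restatable}[Sinkless orientation]{theorem}{sothm}\label{thm:so}
Parallel decision trees can find a sinkless orientation of any forest of maximum degree $\Delta$ with $O(n^{3/4}\log^{5/4}n)$ probes.
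\end{restatable}

\paragraph{Lower bounds.}
The non-local probes in Theorem~\ref{thm:main} cannot be avoided, and the complexity is polynomial even with them. The small range of identifiers is also essential. To state this, we allow the $n$ nodes to have distinct identifiers from a larger set $[M]$. A probe at an unused identifier reports that there is no such node.

\begin{restatable}[Lower bounds]{theorem}{lbthm}\label{thm:lb}
Let $1\le k<\Delta/2$. Parallel decision trees for $k$-orientation of forests of maximum degree $\Delta$ need
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Omega(n)$ probes if they use only local probes, even with identifiers from $[n]$;
\item $\Omega(\min\{n,\sqrt M\})$ probes if they use arbitrary probes and the identifiers are from $[M]$.
\end{enumerate}
\end{restatable}

\paragraph{A separation between local and non-local probes.}
An algorithm can always explore the whole component of the query with $n$ local probes and orient it towards its smallest node. Taking $k=\lfloor\Delta/3\rfloor$ and $\Delta$ large, we obtain the following; see also Table~\ref{tab:results}.

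\begin{corollary}\label{cor:sep}
For every $\eps>0$ there is an LCL on bounded-degree forests whose deterministic probe complexity is $\Theta(n)$ with local probes, and lies between $\Omega(\sqrt n)$ and $O(n^{3/4+\eps})$ with non-local probes.
\end{corollary}

\begin{table}[htb]
\centering
\begin{tabular}{lllll}
\toprule
Problem & Probes & Identifiers & Lower bound & Upper bound\\
\midrule
$\lfloor\Delta/3\rfloor$-orientation & local & $[n]$ & $\Omega(n)$ & $O(n)$\\
$\lfloor\Delta/3\rfloor$-orientation & arbitrary & $[n^2]$ & $\Omega(n)$ & $O(n)$\\
$\lfloor\Delta/3\rfloor$-orientation & arbitrary & $[n]$ & $\Omega(\sqrt n)$ & $n^{3/4+O(1/\log\Delta)}$\\
sinkless orientation & arbitrary & $[n]$ & $\Omega(\log n)$ \cite{brandt21} & $\tilde O(n^{3/4})$\\
\bottomrule
\end{tabular}
\caption{Deterministic probe complexity on forests whose maximum degree $\Delta$ is a large constant. The $O(n)$ bounds are trivial. The other bounds without a citation are proved here.}\label{tab:results}
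\end{table}

\paragraph{What remains open.}
We do not close the gap between the exponents $1/2$ and $3/4$. We have no sublinear algorithm for out-degree below $\Delta^{2/3}$, or for sinkless orientation in graphs with cycles. We also do not settle the question of \cite{brandt21} for colouring. Corollary~\ref{cor:sep} does show that their lower bound cannot be extended by a general transfer from local to non-local probes.

\section{Orienting Forests with Non-Local Probes}\label{sec:main}

This section proves the main theorem.

\mainthm*

\subsection{Overview}

Each node runs a fixed exploration procedure, and we call the result its \emph{view}. We want a rule that tells a node, from its view alone, to claim at most $k$ of its edges, so that every edge is claimed by at least one endpoint. The fractional version of such a rule is a linear program.

If the program has no good solution, duality gives a reversible random walk on views that branches at rate about $k/2$. Consecutive views on this walk come from a common forest, but distant ones need not, so we cannot simply say that the walk runs out of nodes. Instead, we estimate the probability that the two ends of the walk are adjacent in $\Gamma$. Seen from the middle of the walk, this probability is large, because $\Gamma$ is an expander. Seen from one end, it is small, because the exploration has found at most one path to each of $6a$ identifiers.

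\subsection{Setup}

The exploration depends on an integer $h\ge1$, which we choose later. Let
\[
D=\Delta-1,\qquad r=h+\bigl\lceil\log_D\sqrt{ha}\,\bigr\rceil .
\]
A path $(v_0,v_1,\dotsc,v_{2h})$ in a forest is \emph{marked} if $v_{2h}\in\Gamma(v_0)$.

To \emph{explore radius $\rho$ around $z$} means to probe every node at distance less than $\rho$ from $z$, by breadth-first search. This takes $O(D^\rho)$ probes. It reveals every path of length at most $\rho$ that starts at $z$.

\subsection{Exploration}

Node $v$ proceeds as follows.
\begin{itemize}
\item \textbf{Local probes.} Explore radius $r$ around $v$.
\item \textbf{Non-local probes.} For each $j\le h$ with $2h-r-j>0$, each node $x$ at distance $j$ from $v$, and each $z\in\Gamma(x)$, explore radius $2h-r-j$ around $z$.
\end{itemize}
Since $r\ge h$, the first step finds all nodes $x$ that the second step needs.

The \emph{view} $\sigma$ of $v$ consists of its \emph{centre} $c(\sigma)=v$ and the list of all probes and answers. The view \emph{knows} an edge if the edge is incident to a probed node, and it knows a walk if it knows all edges of the walk. The edges known to a view form a forest. We write $N(\sigma)$ for the set of neighbours of the centre, which is part of the view.

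\begin{lemma}\label{lem:explore}
The exploration makes $O(\sqrt{ha}\,D^h)$ probes. If $(v_0,\dotsc,v_{2h})$ is a marked path in $G$ and $0\le j\le h$, then the view of $v_j$ in $G$ knows the whole path.
\end{lemma}
\begin{proof}
There are $O(D^j)$ nodes at distance $j$ from $v$, and each has at most $6a$ neighbours in $\Gamma$. The number of probes is therefore
\[
O(D^r)+\sum_{j=0}^{h}O\bigl(D^j\cdot a\cdot D^{2h-r-j}\bigr)
=O\bigl(D^r+haD^{2h-r}\bigr)
=O\bigl(\sqrt{ha}\,D^h\bigr).
\]

As $j\le h\le r$, the local probes of $v_j$ reveal the path from $v_0$ up to $v_{\min\{2h,j+r\}}$. If $j+r<2h$, the rest of the path has length $2h-r-j$. It is revealed by the non-local probes with $x=v_0$ and $z=v_{2h}$.
\end{proof}

\subsection{Walks on Views}

From now on, a \emph{view} is the view of some node in some legal forest. There are finitely many views.

\begin{definition}
Two views are \emph{adjacent} if they are the views of two adjacent nodes in one legal forest. A sequence of views $\sigma_0,\dotsc,\sigma_\ell$ with centres $v_0,\dotsc,v_\ell$ is \emph{non-backtracking} if consecutive views are adjacent and $v_{i-1}\ne v_{i+1}$ for all $0<i<\ell$.
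\end{definition}

Different steps of such a sequence may be witnessed by different forests. The next lemma shows that knowledge of a marked path is nevertheless handed down from the middle of the sequence to its end.

\begin{lemma}\label{lem:persist}
Let $\sigma_0,\dotsc,\sigma_\ell$ be a non-backtracking sequence with centres $v_0,\dotsc,v_\ell$. Suppose that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\ell\le h$, or
\item $\ell=2h$ and $v_{2h}\in\Gamma(v_0)$.
\end{enumerate}
Then $(v_0,\dotsc,v_\ell)$ is the unique path from $v_0$ to $v_\ell$ in the forest of edges known to $\sigma_0$.
\end{lemma}
\begin{proof}
A non-backtracking walk in a forest is the unique path between its ends. So it is enough to show that $\sigma_0$ knows the walk.

(a) We show by downward induction on $i$ that $\sigma_i$ knows $(v_i,\dotsc,v_\ell)$. This is trivial for $i=\ell$. For $i<\ell$, let $G$ be a forest that witnesses the adjacency of $\sigma_i$ and $\sigma_{i+1}$. It contains the edge $\{v_i,v_{i+1}\}$ and every edge known to $\sigma_{i+1}$. Hence it contains the path $(v_i,\dotsc,v_\ell)$. This path has length at most $h\le r$, so the local probes of $v_i$ in $G$ reveal it.

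(b) Applying (a) to the two halves of the sequence, each read from the middle, we see that $\sigma_h$ knows the whole walk. Suppose that $j<h$ and that $\sigma_{j+1}$ knows the whole walk. Let $G$ witness the adjacency of $\sigma_j$ and $\sigma_{j+1}$. Then $(v_0,\dotsc,v_{2h})$ is a marked path in $G$, and $\sigma_j$ is the view of $v_j$ in $G$. By Lemma~\ref{lem:explore}, $\sigma_j$ knows the whole walk. Downward induction on $j$ completes the proof.
\end{proof}

\subsection{A Linear Program}

Introduce a variable $\psi(\sigma,u)\ge0$ for each view $\sigma$ and each $u\in N(\sigma)$. It is the share of the edge to $u$ that a node with view $\sigma$ takes. Let $\lambda^*$ be the optimum of the following program:
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimise}\quad&\lambda\\
\text{subject to}\quad&\psi(\sigma,c(\tau))+\psi(\tau,c(\sigma))\ge1&&\text{for all adjacent views }\sigma,\tau,\\
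&\textstyle\sum_{u\in N(\sigma)}\psi(\sigma,u)\le\lambda&&\text{for all views }\sigma .
\end{aligned}
\end{equation}
The program is finite, feasible and bounded, and it does not depend on the input. Put
\[
p=\frac{2}{k+1}\le\frac13 .
\]
Our goal is to show that $\lambda^*<1/p$.

\begin{lemma}\label{lem:dual}
If $\lambda^*\ge1/p$, then there is a stationary reversible Markov chain on a nonempty set of views with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Each step moves to an adjacent view.
\item For each state $\sigma$ and each identifier $u$, the probability of moving from $\sigma$ to a view with centre $u$ is at most $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality, there are weights $w(\sigma,\tau)=w(\tau,\sigma)\ge0$ on the unordered pairs of adjacent views and weights $\mu(\sigma)\ge0$ on the views such that the total of $w$ is $\lambda^*$, the total of $\mu$ is $1$, and
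\begin{equation}\label{eq:port}
\sum_{\tau\,:\,c(\tau)=u}w(\sigma,\tau)\le\mu(\sigma)\qquad\text{for all }\sigma\text{ and all }u\in N(\sigma).
\end{equation}
We set $w=0$ on all other pairs. By \eqref{eq:port}, views with $\mu(\sigma)=0$ carry no weight $w$, and we discard them.

For a set $U$ of views, let $w(U)$ be the total weight of the pairs inside $U$. Choose an inclusion-minimal nonempty set $U$ with $w(U)\ge\mu(U)/p$. Such a set exists because $\lambda^*\ge1/p$. It has at least two elements because $w(U)>0$.

For $\sigma\in U$ let $d(\sigma)=\sum_{\tau\in U}w(\sigma,\tau)$. By minimality,
\[
w(U)-d(\sigma)<\bigl(\mu(U)-\mu(\sigma)\bigr)/p ,
\]
and hence $d(\sigma)>\mu(\sigma)/p$. Consider the chain on $U$ that moves from $\sigma$ to $\tau$ with probability $w(\sigma,\tau)/d(\sigma)$, started from the distribution proportional to $d$. It is stationary and reversible, and it satisfies (i). By \eqref{eq:port}, the probability in (ii) is at most $\mu(\sigma)/d(\sigma)<p$.
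\end{proof}

\subsection{Counting Marked Walks}

Let $g=(1-p)/p=(k-1)/2\ge2$. We now fix $h$ to be the least integer with
\begin{equation}\label{eq:h}
g^h\ge15a .
\end{equation}

\begin{lemma}\label{lem:key}
We have $\lambda^*<1/p$.
\end{lemma}
\begin{proof}
Suppose not. Let $X_0,\dotsc,X_{2h}$ be the chain of Lemma~\ref{lem:dual}, and let $v_i=c(X_i)$. Let $E$ be the event that this sequence is non-backtracking and that $v_{2h}\in\Gamma(v_0)$. We bound its probability in two ways.

\medskip\noindent\emph{From one end.}
Condition on $X_0=\sigma$. If $E$ occurs, then by Lemma~\ref{lem:persist}(b) the sequence of centres is the unique path from $v_0$ to $v_{2h}$ among the edges known to $\sigma$. There are at most $6a$ choices for $v_{2h}\in\Gamma(v_0)$, and so at most $6a$ possible sequences of centres. By Lemma~\ref{lem:dual}(ii), each has probability at most $p^{2h}$. Hence
\begin{equation}\label{eq:upper}
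\Pr[E]\le6a\,p^{2h}.
\end{equation}

\medskip\noindent\emph{From the middle.}
Condition on $X_h=\sigma$. By reversibility, $(X_h,X_{h-1},\dotsc,X_0)$ and $(X_h,X_{h+1},\dotsc,X_{2h})$ are independent $h$-step walks of the chain from $\sigma$.

Each $u\in N(\sigma)$ is the next centre with probability at most $1/3$. We can therefore partition $N(\sigma)$ into two sets $L$ and $R$, each of which contains the next centre with probability at least $1/3$. Let $q_L(x)$ be the probability that an $h$-step walk from $\sigma$ is non-backtracking, takes its first step to a centre in $L$, and ends at a view with centre $x$. Define $q_R$ in the same way.

Each step after the first backtracks with conditional probability at most $p$. Thus $q_L$ and $q_R$ both have total mass at least
\[
m=(1-p)^h/3 .
\]
By Lemma~\ref{lem:persist}(a), the last centre of a non-backtracking $h$-step walk from $\sigma$ determines all its centres. It follows that $q_L$ and $q_R$ have disjoint supports, and that all their values are at most $p^h$. By \eqref{eq:h}, we have $p^h\le m/(2a)$. So Lemma~\ref{lem:weighted} applies.

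If both halves are non-backtracking, $v_{h-1}\in L$ and $v_{h+1}\in R$, then the whole sequence is non-backtracking. Therefore
\[
\Pr[E\mid X_h=\sigma]\ \ge\ \sum_{x}\sum_{z\in\Gamma(x)}q_L(x)\,q_R(z)\ \ge\ \frac{m^2}{4a}\ =\ \frac{(1-p)^{2h}}{36a}.
\]

This holds for every state $\sigma$. Comparing with \eqref{eq:upper}, we get $g^{2h}\le216a^2$. But \eqref{eq:h} gives $g^{2h}\ge225a^2$, a contradiction.
\end{proof}

\subsection{Correctness and Probe Complexity}

Fix an optimal solution $\psi$ of \eqref{eq:lp}, and build it into all decision trees. A node with view $\sigma$ \emph{claims} the edge to $u$ if $\psi(\sigma,u)\ge1/2$. By Lemma~\ref{lem:key}, it claims at most $2\lambda^*<k+1$ edges, that is, at most $k$.

In any legal input, the views of the endpoints of an edge are adjacent. By \eqref{eq:lp}, at least one endpoint claims the edge. We orient the edge away from the claiming endpoint, or away from the smaller one if both claim it. Every outgoing edge of a node is claimed by that node, so this is a $k$-orientation.

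Tree $\T_v$ computes the views of $v$ and of its at most $\Delta$ neighbours. We have $h=O(\log n)$ and $D^h=(g^h)^\gamma=O(a^\gamma)$. By Lemma~\ref{lem:explore}, the number of probes is
\[
O\bigl(\sqrt{\log n}\cdot a^{1/2+\gamma}\bigr)=O\bigl(n^{1/4+\gamma/2}(\log n)^{3/4+\gamma/2}\bigr).
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Sinkless Orientation}\label{sec:so}

For sinkless orientation we can replace the linear program with an explicit flow.

\sothm*

\subsection{Reduction to Degree Three}

Each node of degree at least $3$ \emph{picks} the edges to its three smallest neighbours. An edge picked by exactly one endpoint is oriented away from that endpoint. An edge picked by neither is oriented towards the larger identifier. Let $G'$ be the forest on $[n]$ formed by the edges that both endpoints pick.

The maximum degree of $G'$ is at most $3$, and one probe to $G'$ can be simulated with at most four probes to $G$. A node of degree at least $3$ in $G$ and less than $3$ in $G'$ already has an outgoing edge. It remains to find a sinkless orientation of $G'$. From here on, degrees, distances and views refer to $G'$. We use the exploration of Section~\ref{sec:main} with $D=2$, and we let $h$ be the least integer with $2^{h-1}\ge7a$.

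\subsection{A Flow along Marked Paths}

Each marked path $(v_0,\dotsc,v_{2h})$ of $G'$ sends one unit of flow from its midpoint to its first node, along $v_h,v_{h-1},\dotsc,v_0$. Let $f(u,v)=-f(v,u)$ be the resulting net flow from $u$ to $v$.

Let $\delta(v)$ be the distance from $v$ to the nearest node of degree less than $3$. We call $v$ \emph{shallow} if $1\le\delta(v)<h$ and \emph{deep} if $\delta(v)\ge h$. Every node of degree $3$ is one or the other.

\begin{lemma}\label{lem:flow}
The view of any node $v$ determines the flow on all edges incident to $v$. If $v$ is deep, then $f(v,u)>0$ for some neighbour $u$.
\end{lemma}
\begin{proof}
A marked path that sends flow over an edge incident to $v$ has $v=v_j$ for some $j\le h$. By Lemma~\ref{lem:explore}, the view of $v$ knows all these paths. Conversely, every path that it knows is a path of $G'$. This proves the first claim.

The net flow out of $v$ is the number of marked paths with midpoint $v$, minus the number that start at $v$. A path in a forest is determined by its ends, so at most $6a$ marked paths start at $v$.

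If $v$ is deep, each of its three branches contains $2^{h-1}\ge7a$ nodes at distance exactly $h$ from $v$. By Lemma~\ref{lem:gamma}, more than $6a$ edges of $\Gamma$ join these nodes in the first branch to those in the second. Each such edge gives a marked path with midpoint $v$. So the net flow out of $v$ is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:so}}

As in \cite{ghaffari17}, nodes close to a low-degree node point towards it. Each shallow node $v$ orients away from itself the edge to its smallest neighbour $u$ with $\delta(u)=\delta(v)-1$. These choices do not conflict, since $\delta$ decreases along each chosen edge. No chosen edge has a deep endpoint.

Every other edge of $G'$ is oriented in the direction of positive flow, or towards the larger identifier if its flow is zero. Shallow nodes have an outgoing edge by construction, and deep nodes have one by Lemma~\ref{lem:flow}.

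A node can determine the choices of the shallow nodes among itself and its neighbours by exploring radius $h+O(1)$, with $O(2^h)=O(a)$ probes. By Lemma~\ref{lem:explore}, its view costs $O(\sqrt{ha}\,2^h)=O(n^{3/4}\log^{5/4}n)$ probes.\qed

\begin{remark}
Given $\Gamma$, this algorithm runs in polynomial time. The algorithm of Theorem~\ref{thm:main} also needs the solution of \eqref{eq:lp}. That solution depends only on $n$, $\Delta$, $k$ and $\Gamma$, but we do not know how to compute it efficiently.
\end{remark}

\section{Lower Bounds for Parallel Decision Trees}\label{sec:lb}

\lbthm*

Both parts rest on the same count. In a symmetric experiment on a $\Delta$-regular graph, a node lists a given incident edge as outgoing with probability at most $k/\Delta<1/2$. On the other hand, one of the two endpoints has to list it. We may assume that $\T_v$ first probes $v$, at the cost of one extra probe. Let $t$ be the resulting probe complexity.

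\begin{proof}[Proof of part (i)]
Suppose that $2(\Delta t+1)\le n$. We run the algorithm at a node of the infinite $\Delta$-regular tree, and label nodes as they are needed. The starting node receives a uniformly random unused identifier from $[n]$, unless it already has one. Every probe is local, so it is at a labelled node. We answer it after giving each unlabelled neighbour of that node a uniformly random unused identifier.

Fix an edge $\{x,y\}$. Run the algorithm at $x$ and then at $y$, keeping the labels. At most $2(\Delta t+1)\le n$ nodes get labelled. The edges incident to the probed nodes, with the unused identifiers as isolated nodes, form a legal input on which the two runs are unchanged. Hence each of $x$ and $y$ lists at most $k$ edges, and one of them lists $\{x,y\}$.

Consider a set $S$ of tree nodes with an injective labelling. It is a possible outcome of the experiment exactly when the two runs, executed on this labelling, see precisely the nodes of $S$. In that case its probability is
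\[
\frac{1}{n(n-1)\dotsm(n-|S|+1)} .
\]
Neither the condition nor the probability depends on which run goes first. So each of the two runs is distributed as if it were the only one.

The same formula shows that the distribution of a single run is invariant under the automorphisms of the tree that fix its starting node. These automorphisms permute the $\Delta$ incident edges transitively. Thus each of $x$ and $y$ lists $\{x,y\}$ with probability at most $k/\Delta$. We get $1\le2k/\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (ii)]
Two runs see at most $s=2t(\Delta+1)$ nodes. If $s>n$ we are done, so assume that $s\le n\le M$. Let $M'\in\{M-1,M\}$ be even. Form a random $\Delta$-regular multigraph on $[M']$ by giving each node $\Delta$ half-edges and choosing a uniformly random perfect matching of all half-edges. If a run on this multigraph sees a loop, a parallel edge or a cycle, or probes the identifier $M>M'$, we stop it and let it list no edge.

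When $M'<M$, we avoid the last case by treating $M$ as an isolated node and answering such a probe accordingly. A run that is not stopped then sees a forest on at most $n$ nodes. Adding isolated nodes gives a valid input, so the run lists at most $k$ edges.

Pick a uniformly random half-edge. Let $x$ be its node, and let $y$ be the node of its partner. For every fixed multigraph, both half-edges are uniformly distributed, and at most a $k/\Delta$ fraction of all half-edges are listed by their nodes. So with probability at least $1-2k/\Delta\ge1/\Delta$, neither $x$ nor $y$ lists this edge.

Now expose the matching only as the runs at $x$ and $y$ require it. They expose at most $2t\Delta$ pairs. Each exposed half-edge is matched to a node that has already been seen with conditional probability at most
\[
\frac{\Delta s}{\Delta M'-4t\Delta}=O(t/M).
\]
Here we used $4t\le s/2\le M/2$. So with probability $1-O(t^2/M)$, every exposed edge leads to a new node, and the two runs together see a forest on at most $n$ nodes. This forest extends to a valid input on which both runs are unchanged, and then $x$ or $y$ lists the edge.

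It follows that $1/\Delta\le O(t^2/M)$, that is, $t=\Omega(\sqrt M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon20hat}
Noga Alon, Omri Ben-Eliezer, Chong Shangguan, and Itzhak Tamo.
The hat guessing number of graphs.
\emph{Journal of Combinatorial Theory, Series B}, 144, 2020.

\bibitem{alon02moore}
Noga Alon, Shlomo Hoory, and Nathan Linial.
The Moore bound for irregular graphs.
\emph{Graphs and Combinatorics}, 18(1), 2002.

\bibitem{alon12space}
Noga Alon, Ronitt Rubinfeld, Shai Vardi, and Ning Xie.
Space-efficient local computation algorithms.
In \emph{Proc.\ SODA}, 2012.

\bibitem{barenboim10}
Leonid Barenboim and Michael Elkin.
Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition.
\emph{Distributed Computing}, 22, 2010.

\bibitem{block92}
Jonathan Block and Shmuel Weinberger.
Aperiodic tilings, positive scalar curvature, and amenability of spaces.
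\emph{Journal of the American Mathematical Society}, 5(4), 1992.

\bibitem{brandt21}
Sebastian Brandt, Christoph Grunau, and V\'aclav Rozho\v{n}.
The randomized local computation complexity of the Lov\'asz local lemma.
In \emph{Proc.\ PODC}, 2021. arXiv:2103.16251.

\bibitem{charikar00}
Moses Charikar.
Greedy approximation algorithms for finding dense components in a graph.
In \emph{Proc.\ APPROX}, 2000.

\bibitem{even14}
Guy Even, Moti Medina, and Dana Ron.
Deterministic stateless centralized local algorithms for bounded degree graphs.
In \emph{Proc.\ ESA}, 2014.

\bibitem{gadouleau15}
Maximilien Gadouleau and Nicholas Georgiou.
New constructions and bounds for Winkler's hat game.
\emph{SIAM Journal on Discrete Mathematics}, 29(2), 2015.

\bibitem{ghaffari17}
Mohsen Ghaffari and Hsin-Hao Su.
Distributed degree splitting, edge coloring, and orientations.
In \emph{Proc.\ SODA}, 2017. arXiv:1608.03220.

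\bibitem{goldreich02}
Oded Goldreich and Dana Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32(2), 2002.

\bibitem{goos15}
Mika G\"o\"os, Juho Hirvonen, Reut Levi, Moti Medina, and Jukka Suomela.
Non-local probes do not help with graph problems, 2015. arXiv:1512.05411.

\bibitem{linial92}
Nathan Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21(1), 1992.

\bibitem{mitrovic25}
Slobodan Mitrovi\'c, Ronitt Rubinfeld, and Mihir Singhal.
Locally computing edge orientations, 2025. arXiv:2501.02136.

\bibitem{naor95}
Moni Naor and Larry Stockmeyer.
What can be computed locally?
\emph{SIAM Journal on Computing}, 24(6), 1995.

\bibitem{peng26}
Sijin Peng.
New complexity classes in locally checkable labeling for local computation algorithms, 2026. arXiv:2607.09626.

\bibitem{pippenger87}
Nicholas Pippenger.
Sorting and selecting in rounds.
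\emph{SIAM Journal on Computing}, 16(6), 1987.

\bibitem{rosenbaum20}
Will Rosenbaum and Jukka Suomela.
Seeing far vs.\ seeing wide: volume complexity of local graph problems.
In \emph{Proc.\ PODC}, 2020. arXiv:1907.08160.

\bibitem{rubinfeld11fast}
Ronitt Rubinfeld, Gil Tamir, Shai Vardi, and Ning Xie.
Fast local computation algorithms.
In \emph{Proc.\ ICS}, 2011. arXiv:1104.1377.

\bibitem{wigderson99}
Avi Wigderson and David Zuckerman.
Expanders that beat the eigenvalue bound: explicit construction and applications.
\emph{Combinatorica}, 19(1), 1999.

\end{thebibliography}

\end{document}
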